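\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Reversing interfaces for the porous medium equation with strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider interfaces that change their direction of motion in the equation
$$
\partial_tu=\partial_{xx}(u^m)-u^p,\qquad 0\le p<1,\quad m+p>2.
$$
Foster, Please, Fitt and Richardson proposed that an advancing front turns back through a self-similar solution, moving like $|t-t_0|^{\beta}$ with $\beta=(m-p)/(2(1-p))$. The existence of such solutions has so far rested on numerical and formal evidence. We prove that they exist whenever $\beta>2$. This condition is also necessary if $p\geq3/7$, but not if $p$ is close to $0$, and for $\beta\le7/4$ they never exist. For $\beta=3/2$ and $m^2>3/2$ we find infinitely many solutions in which a receding front starts to advance. We then prove that every compactly supported solution is asymptotically self-similar at a point where its front stops advancing. If $\beta>2$ and the initial pressure is concave, the law $|t-t_0|^\beta$ holds at the extreme position of the front, with positive constants on both sides of $t_0$.
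\end{abstract}

\section{Introduction}

This paper describes how the free boundary of a non-negative solution to
\begin{equation}\label{eq}
u_t=(u^m)_{xx}-u^p,\qquad x\in\real,
\end{equation}
changes its direction of motion. The exponents always satisfy
\begin{equation}\label{range}
0\le p<1,\qquad m+p>2 .
\end{equation}
Solutions are continuous and solve \eqref{eq} in the sense of distributions. If $p=0$, then $u^p$ stands for a function equal to $1$ where $u>0$ and with values in $[0,1]$ elsewhere. We follow the left interface
$$
\ell(t)=\inf\{x:\ u(x,t)>0\},\qquad \inf\emptyset=+\infty .
$$
Diffusion may at first enlarge the support, but absorption extinguishes every bounded solution in finite time. An advancing interface therefore has to stop.

The basic theory of Eq.~\eqref{eq} is surveyed in \cite{Ka}. Continuity of the interfaces was studied by Chen, Matano and Mimura \cite{CMM}. Galaktionov, Shmarev and V\'azquez \cite{GSV} proved their Lipschitz continuity and derived the interface equation. Two different laws appear in the range \eqref{range}. An advancing front obeys Darcy's law, and $u^{m-1}$ vanishes linearly at it. A receding front is driven by the absorption, and $u^{1-p}$ vanishes linearly at it. This raises the question of how a solution passes from one law to the other.

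Foster, Please, Fitt and Richardson \cite{FPFR} proposed that the passage is self-similar, and reported numerical profiles for $p=0$ and $m=3,4,5$. Foster and Pelinovsky \cite{FP} constructed the local families of profiles near the interface and near infinity as invariant manifolds. They matched them numerically by shooting from the far field, and also found \emph{anti-reversing} solutions, whose front first recedes and then advances. Foster, Gysbers, King and Pelinovsky \cite{FGKP} reduced the linearization at the stationary solution to Kummer's equation, and described bifurcating branches by matched asymptotic expansions. (The exponents $(m,n)$ of these papers are our $(m-1,p)$.) To our knowledge, the existence of a reversing or anti-reversing self-similar solution has not been proved for any exponents in \eqref{range}. Nor has it been shown that these solutions govern the turning of general fronts. We address both problems.

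\medskip

\noindent\textbf{Main results.} The self-similar solutions in question are
\begin{equation}\label{SS}
u(x,t)=|t|^{\alpha}f_{\pm}(\xi)\ \ \hbox{for }\pm t>0,\qquad \xi=x|t|^{-\beta},\qquad u(x,0)=Cx_+^{\gamma},
\end{equation}
where
$$
\alpha=\frac1{1-p}\geq1,\qquad \beta=\frac{m-p}{2(1-p)}>1,\qquad \gamma=\frac\alpha\beta=\frac2{m-p}.
$$
The \emph{backward profile} $f_-$ and the \emph{forward profile} $f_+$ solve
\begin{equation}\label{ODE}
(f^m)''=\epsilon(\beta\xi f'-\alpha f)+f^p,
\end{equation}
with $\epsilon=1$ and $\epsilon=-1$ respectively. Both equations are solved by the stationary solution
$$
U(x)=C_*x_+^\gamma,\qquad C_*^{m-p}=\frac{(m-p)^2}{2m(m+p)} .
$$

\begin{definition}\label{def}
A \textbf{good profile} with interface $A\in\real$ and constant $C>0$ is a positive solution to \eqref{ODE} on $(A,\infty)$, extended by zero to the left, such that
$$
f(A)=(f^m)'(A)=0,\qquad f(\xi)\sim C\xi^\gamma\quad\hbox{as }\xi\to\infty .
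$$
Good profiles $f_\pm$ with interfaces $A_\pm$ and a common constant $C$ define a solution \eqref{SS} on $\real^2$, with $\ell(t)=A_\pm|t|^\beta$ for $\pm t>0$. It is called \textbf{reversing} if $A_-,A_+>0$, and \textbf{anti-reversing} if $A_-,A_+<0$.
\end{definition}

Our first result covers the whole range $\beta>2$, that is, $m+3p>4$.

\begin{theorem}[Existence of reversing solutions]\label{th.exist}
Let $\beta>2$. For every integer $j$ with $1\le j<\beta-1$ there is a solution \eqref{SS} with good profiles, $C<C_*$ and $A_+>0$, such that the derivative of $(f_-/C_*)^{1/\gamma}$ equals $1$ at exactly $j$ points. It has $A_->0$ if $j$ is odd and $A_-<0$ if $j$ is even. In particular, there are at least $\lceil\beta/2\rceil-1\geq1$ reversing solutions.
\end{theorem}

Whether the condition $\beta>2$ is necessary depends on $p$.

\begin{theorem}[The threshold]\label{th.non}
(a) Assume that $\beta\le7/4$, or that $\beta\le2$ and $p\geq3/7$. Then no good backward profile has $A>0$. Hence for $p\geq3/7$ a reversing solution exists if and only if $\beta>2$.

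(b) A reversing solution exists for all $(m,p)$ in \eqref{range} sufficiently close to $(4,0)$. These pairs include some with $\beta=2$ and some with $\beta<2$.
\end{theorem}

Of the three cases reported in \cite{FPFR}, we thus confirm $m=4$ and $m=5$ and rule out $m=3$. The case $m=3$, $p=0$ is covered by the next result instead.

\begin{theorem}[Infinitely many anti-reversing solutions]\label{th.anti}
Let $\beta=3/2$, that is, $m+2p=3$, and let $m^2>3/2$. Then there is a sequence of anti-reversing solutions whose constants $C$ tend to infinity.
\end{theorem}

We now pass to general solutions. We call $(x_0,t_0)$ a \emph{turning point} of $u$ if it lies in the closure of $\{u>0\}$ and there are times $0\le t_1<t_0<t_2$ such that
$$
\ell(t)\geq x_0\ \hbox{ for }t\in[t_1,t_2],\qquad \ell(t_1)>x_0 .
$$

\begin{theorem}[Self-similarity of the reversal]\label{th.pde}
Let $u$ solve \eqref{eq} with a continuous, compactly supported initial condition $u_0\geq0$.

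(a) Let $(x_0,t_0)$ be a turning point. As $\lambda\to0^+$, the functions $\lambda^{-\alpha}u(x_0+\lambda^\beta x,t_0+\lambda t)$ converge locally uniformly in $\real^2$. The limit is either $U$, for which $A_\pm=0$, or a reversing solution. In both cases
\begin{equation}\label{law}
\lim_{t\to t_0^{\pm}}\frac{\ell(t)-x_0}{|t-t_0|^\beta}=A_\pm .
\end{equation}

(b) Let $\beta>2$, and assume that $\{u_0>0\}$ is a non-empty interval on which $u_0^{m-1}$ is concave. Then $x_0=\inf_t\ell(t)$ is attained at a turning point, and the limit there is a reversing solution. Thus \eqref{law} holds with $A_->0$ and $A_+>0$.
\end{theorem}

\noindent\textbf{Remark.} By part (a), a front never turns back along a non-degenerate parabola when $\beta>2$. In the range of Theorem \ref{th.non}(a), every turning point satisfies $\ell(t)-x_0=o(|t-t_0|^\beta)$, so there the proposed law fails for all data.

\medskip

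\noindent\textbf{The two types of interface and the method.} We adapt the approach of Iagar and S\'anchez \cite{IS} to the blow-up profiles of $u_t=(u^m)_{xx}+|x|^\sigma u^p$, with $p<1$ and $m+p>2$. They observed that two interface behaviors coexist in one three-dimensional quadratic system: \emph{Type I}, where $f^{m-1}$ vanishes linearly, and \emph{Type II}, where $f^{1-p}$ does. They then selected profiles by backward shooting, barrier surfaces and limits in invariant planes. A reversal is a switch from Type I to Type II, and we use the same three tools. Our quadratic system is a different one, chosen to be regular at $\xi=0$, since the sign of $A$ is one of the unknowns.

Other ingredients also have antecedents. The local results of Section \ref{sec.local} are close to those of \cite{FP}, and are proved here in the form we need. The role of Kummer's equation was found in \cite{FGKP}. Counting oscillations around a homogeneous stationary solution follows Lepin \cite{Le}. Section \ref{sec.pde} uses intersection comparison \cite{Ga}, and identifies limits by a tangency argument in the spirit of Du and Matano \cite{DM}.

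\section{The phase space}\label{sec.phase}

Set $\delta=\beta-1>0$ and $\nu=\alpha+\delta=\alpha(m+p)/2$. For a positive solution to \eqref{ODE}, let
$$
J=(f^m)',\qquad D=mf^{m-1},\qquad g=\alpha f^{1-p},\qquad\theta=g',\qquad z=(f/C_*)^{1/\gamma}.
$$
Then $D$, $f^{m+p-2}$ and $z$ are constant multiples of $g^{2\delta+1}$, $g^{2\delta}$ and $g^\beta$ respectively, and $f=U$ means $z=\xi$. Eq.~\eqref{ODE} can be written in each of the forms
\begin{align}
(J-\epsilon\beta\xi f)'&=f^p-\epsilon(\alpha+\beta)f,\label{flux}\\
D\theta'&=1+\epsilon(\beta\xi\theta-g)-m(m+p-1)f^{m+p-2}\theta^2,\label{theta}\\
\frac\beta\nu\,zz''&=1-(z')^2+\epsilon g\Big(\frac{\xi z'}{z}-1\Big).\label{zeq}
\end{align}
Unless stated otherwise, $\epsilon=1$ from now on. At a critical point of $f$ we have $J'=f^p(1-g)$. The point is thus a strict minimum if $g<1$ and a strict maximum if $g>1$, and $f$ is constant if $g=1$. The energy
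$$
E=\frac{J^2}2+\frac{m\alpha}{m+1}f^{m+1}-\frac m{m+p}f^{m+p}
$$
satisfies $E'=\beta\xi D(f')^2$.

\begin{lemma}\label{lem.mon}
Let $f$ be a positive solution on $(a,\infty)$, with $a\geq0$ and $f(a)=0$. Then $E$ is positive and increasing on $(a,\infty)$. If $f$ is unbounded or non-decreasing, then $f'>0$ on $(a,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{flux}, the limit $J(a)$ exists, so $E(a)\geq0$. This gives the first claim. At a critical point, $E>0$ forces $g>1$. All critical points are therefore strict maxima, and after one of them $f$ would decrease forever.
\end{proof}

Where $f'>0$, we take $s=\log g$ as the independent variable and define
\begin{equation}\label{var}
X=-\frac{\beta zz''}{(z')^2},\qquad Y=\frac\nu{(z')^2}=\frac{\alpha mf^{m+p}}{J^2},\qquad Z=gY,\qquad r=\frac{\xi z'}z .
\end{equation}
A dot denotes $d/ds=\beta(z/z')\,d/d\xi$. Eq.~\eqref{zeq} and the definition of $r$ give
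\begin{equation}\label{rel}
X+Y-\nu=Z(1-r),\qquad \dot r=\beta-(\beta+X)r .
\end{equation}
Differentiating $Y$, $Z$ and the first identity in \eqref{rel}, we obtain the quadratic system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dot X=\Pi(X)+XZ-(\delta+X)Y,\\
\dot Y=2XY,\\
\dot Z=(1+2X)Z,
\end{array}\right.\qquad\quad \Pi(X)=(\delta-X)(\nu-X).
\end{equation}
Its first equation also reads
\begin{equation}\label{Xg}
\dot X=\Pi(X)+Y\,[(g-1)X-\delta].
\end{equation}
A point with $Y,Z>0$ determines $g=Z/Y$, then $z'$, and then $\xi$ through \eqref{rel}. The orbits in $\{Y>0,\ Z>0\}$ are therefore in one-to-one correspondence with the increasing pieces of positive solutions. The line $\{X=0,\ Y=\nu\}$ is invariant and corresponds to $U$. Since $Y=\nu$ means $z'=1$, we get from \eqref{rel} the following rule:
\begin{equation}\label{rule}
\begin{array}{c}
\hbox{any other orbit meets the plane $\{Y=\nu\}$ only transversally,}\\
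\hbox{and there $\dot Y$, $1-r$ and $z-\xi$ have the same sign.}
\end{array}
\end{equation}
Near a zero of $f$ we shall also use $f$ as the independent variable:
\begin{equation}\label{hod}
\frac{d\xi}{df}=\frac DJ,\qquad\frac{dJ}{df}=\beta\xi+(f^p-\alpha f)\frac DJ .
\end{equation}
For $J>0$, this system is smooth in $(\xi,J)$ and continuous up to $f=0$.

\section{Local analysis at the interface and at infinity}\label{sec.local}

Below, $c$ and $c'$ denote positive constants that may change from line to line.

\begin{lemma}[Local analysis at the interface]\label{lem.int}
Let $\epsilon=\pm1$. Let $f$ be a positive solution to \eqref{ODE} to the right of $A$, with $f(A)=J(A)=0$.

(i) If $\epsilon A>0$, then $J\sim\beta|A|f$ as $\xi\to A$ (Type I). For $\epsilon=1$, the solution is determined by $A$, and its orbit tends to $(\delta,0,0)$ as $s\to-\infty$.

(ii) If $\epsilon A<0$, then $\theta\to1/(\beta|A|)$ as $\xi\to A$ (Type II). For $\epsilon=1$, we have $Y\to\infty$.

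(iii) If $A=0$, then $f=U$.
\end{lemma}

\begin{proof}
Near $A$ all critical points are strict minima, so $f'>0$ there. By \eqref{flux}, near $A$,
\begin{equation}\label{Jb}
0\le J-\epsilon\beta\xi f\le2(\xi-A)f^p .
\end{equation}

(i) Here $J\geq cf$, whence $\xi-A\le c'f^{m-1}$. The right-hand side of \eqref{Jb} is then $O(f^{m+p-1})=o(f)$, so $J\sim\beta|A|f$. Let $\epsilon=1$. Then $Y,Z\to0$ and $Zr=\alpha\beta\xi f/J\to\alpha$, so $X\to\delta$ by \eqref{rel}. For two solutions with the same $A$, let $\Delta$ be the supremum of $|J_1-J_2|/f$ over $0<f\le f_0$, which is finite. From \eqref{hod} we get $|\xi_1-\xi_2|\le c\Delta f^{m-1}$, and then $\Delta\le c(f_0^{m-1}+f_0^{m+p-2})\Delta$. Hence $\Delta=0$ for small $f_0$.

(ii) Since $J>0$, \eqref{Jb} gives $g\le c(\xi-A)$. Consequently $1/D$ is not integrable at $A$. Fix $\eta>0$. Suppose that $\theta<1/(\beta|A|)-\eta$ at a point close enough to $A$. By \eqref{theta}, $D\theta'\geq c$ at that point and at all points between it and $A$. This makes $\theta$ negative near $A$, which is impossible. In the same way, $\theta>1/(\beta|A|)+\eta$ leads to $D\theta'\le-c$ and to $\theta\to\infty$, against $g\le c(\xi-A)$. Finally, $Y=(\alpha/m)f^{2-m-p}\theta^{-2}\to\infty$.

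(iii) Now \eqref{Jb} gives $J\le c\xi f^p$, hence $g\le c'\xi^{1/\beta}$. Suppose that $\theta<\eta\xi^{1/\beta-1}$ at a point near $0$, with $\eta$ small. Then \eqref{theta} gives $D\theta'\geq1/2$, and both inequalities persist to the left. Thus $\theta$ is bounded, $g\le c\xi$, and $\theta$ becomes negative as in (ii). This contradiction shows that $f\geq c\xi^\gamma$. It follows that $\xi\le cf^{(m-p)/2}$ and $J\le cf^{(m+p)/2}$. Multiplying \eqref{ODE} by $J$ and integrating, we obtain
$$
\frac{J^2}2=\frac m{m+p}f^{m+p}+O(f^{m+1}),
$$
that is, $z'\to1$. The vector $v=(z/\xi-1,\,z'-1)$ therefore tends to $0$. By \eqref{zeq} it solves $\xi v'=(M+o(1))v$, where $M$ is triangular with eigenvalues $-1$ and $-2\nu/\beta$. Non-zero solutions of such a system are unbounded as $\xi\to0$, so $v=0$.
\end{proof}

\begin{lemma}[Local analysis at infinity]\label{lem.inf}
For each $y\geq0$ there is a unique orbit $\Gamma_y$ of \eqref{sys} along which $(X,Y,Z)\to(0,y,\infty)$ as $s\to\infty$. On it, $XZ\to\delta(y-\nu)$. For large $Z$, its components $X$, $Y$ are $C^1$ functions of $(1/Z,y,m,p)$, up to $1/Z=0$. For $y>0$, the corresponding solution $f_y$ is the only solution to \eqref{ODE} with
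$$
f\sim C\xi^\gamma\ \hbox{ as }\xi\to\infty,\qquad C=C_*(\nu/y)^{1/(m-p)}.
$$
In particular, $f_\nu=U$.
\end{lemma}

\begin{proof}
Put $V=1/Z$ and multiply the vector field by $V$. We get
$$
X'=X+V[\Pi(X)-(\delta+X)Y],\qquad Y'=2VXY,\qquad V'=-(1+2X)V^2 .
$$
The points $(X,Y,V)=(0,y,0)$ are equilibria with eigenvalues $1,0,0$. Near each of them there is a center manifold of class $C^3$, jointly in $(m,p)$. Since there is no stable direction, it contains every forward semi-orbit that stays near the point \cite{Van}. In particular it contains the nearby equilibria, so it has the form $X=V\mathcal X(V,Y)$. The first equation gives $\mathcal X(0,Y)=\delta(Y-\nu)$. Its orbits with $V>0$ solve the regular equation
$$
\frac{dY}{dV}=-\frac{2Y\mathcal X}{1+2V\mathcal X},
$$
and $\Gamma_y$ is the solution with $Y=y$ at $V=0$. If $y>0$, then $z\to\infty$ and $z'\to k:=\sqrt{\nu/y}$ along it. Hence $f_y\sim C\xi^\gamma$.

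Conversely, let $z/\xi\to k>0$. Critical points with $g>1$ are strict maxima, so $f'>0$ for large $\xi$. Fix a small $\eta>0$. For large $\xi$, \eqref{zeq} gives $\pm z''>0$ whenever $z'=k\pm\eta$. So if $z'$ lies outside $(k-\eta,k+\eta)$ at a large $\xi$, it stays outside, which contradicts $z/\xi\to k$. Thus $Y\to y$ and $Z\to\infty$. Likewise, $\pm\dot X>0$ whenever $X=\pm\eta$ and $s$ is large. Since $\log Y$ converges, this forces $X\to0$.
\end{proof}

We shall use the following standard facts about Eq.~\eqref{eq}.

\smallskip

(S1) Continuous compactly supported data give a unique solution, and the comparison principle holds on the line, on half-lines and on intervals \cite{Ka,Va}. Comparison on the line extends to solutions with $u^{m-1}\le c(1+x^2)$ on bounded time intervals. To see this, test Kato's inequality $\partial_t(u_1-u_2)_+\le\partial_{xx}(u_1^m-u_2^m)_+$ with a large negative power of $1+x^2$ and apply Gronwall's lemma.

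(S2) Locally bounded families of solutions are locally equicontinuous \cite{DiB}, up to the initial time if the data are equicontinuous. Locally uniform limits of solutions are solutions. The same holds if the absorption carries a coefficient in $[0,1]$.

(S3) Where a solution is positive, it is smooth, and analytic in $x$ \cite{Fr}. The convergence in (S2) is smooth where the limit is positive.

\begin{proposition}[Forward profiles]\label{prop.for}
For every $C>0$ there is a unique good forward profile with constant $C$. Its interface $A_+$ has the sign of $C_*-C$.
\end{proposition}

\begin{proof}
For all $T,R>0$, the formula
$$
v^{m-1}=\frac{m-1}{2m(m+1)}\,\frac{(x+R)_+^2}{T-t}
$$
defines a solution to $v_t=(v^m)_{xx}$, hence a supersolution to \eqref{eq}. Since $\gamma(m-1)=2-1/\beta<2$, it lies above $Cx_+^\gamma$ at $t=0$ when $R=R(T)$ is large. By approximation and (S1), (S2), there is a unique global solution with data $Cx_+^\gamma$ in the class of (S1). By uniqueness it is self-similar, and by comparison it is non-decreasing in $x$.

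Its profile vanishes for very negative $\xi$. The flux $J$ is continuous by the distributional form of \eqref{flux}, and continuity at $(x,t)=(1,0)$ gives $f\sim C\xi^\gamma$. So the profile is good. Conversely, any good forward profile yields a solution in the same class, which proves uniqueness. Comparison with $U$ gives $(C_*-C)A_+\geq0$. By Lemma \ref{lem.int}(iii), $A_+=0$ occurs only for $C=C_*$.
\end{proof}

\section{Existence of reversing solutions. Proof of Theorem \ref{th.exist}}\label{sec.exist}

We shoot backward along $\Gamma_y$. For $y>0$, $y\neq\nu$, let $(A(y),\infty)$ be the maximal interval on which $f_y>0$ and $f_y'>0$.

\begin{lemma}\label{lem.end}
The endpoint $A=A(y)$ is finite, and one of the following cases holds:

(a) $f(A)>0$ is a non-degenerate minimum, and $Y,Z\to\infty$ as $\xi\to A$;

(b) $f(A)=0<J(A)$, and $Y,Z\to0$ as $\xi\to A$;

(c) $f_y$ is a good profile and $A\neq0$.

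\noindent Cases (a) and (b) are open in $y$, and their limits are locally uniform in $y$.
\end{lemma}

\begin{proof}
Suppose that $A=-\infty$. Then $\theta$ is positive and integrable at $-\infty$. If $g(-\infty)\geq1$, then \eqref{theta} gives $\theta'<0$ for $\xi<0$, against integrability. If $g(-\infty)<1$, choose a very negative $\xi_1$ at which $|\xi_1|\theta(\xi_1)$ is small. By \eqref{theta}, $\theta'\geq c$ to the left of $\xi_1$ as long as $|\xi|\theta$ remains small. Hence $\theta$ vanishes in $(\xi_1-1,\xi_1)$, a contradiction.

So $A$ is finite, and $J(A)\geq0$ exists by \eqref{flux}. The three cases follow from \eqref{var} and Lemma \ref{lem.int}(iii). The last statement follows from continuous dependence, applied to \eqref{ODE} in case (a) and to \eqref{hod} in case (b).
\end{proof}

Let $n(y)$ be the number of times that $\Gamma_y$ crosses the plane $\{Y=\nu\}$. It is finite, because the crossings are transversal, $Y\to y$ at one end, and $Y$ tends to $0$ or $\infty$ at the other.

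\begin{lemma}\label{lem.count}
For $y$ near $y_0\notin\{0,\nu\}$, we have $n(y_0)\le n(y)\le n(y_0)+1$. If $f_{y_0}$ is in case (a) or (b), then $n(y)=n(y_0)$.
\end{lemma}

\begin{proof}
Transversal crossings persist, and by Lemma \ref{lem.inf} none enters from $Z=\infty$. In cases (a) and (b), none appears at the other end either.

In case (c), take $\xi_1>A=A(y_0)$ close to $A$ and to the left of all crossings. For $y$ near $y_0$ there are exactly $n(y_0)$ crossings with $\xi\geq\xi_1$. By \eqref{rule}, it is enough to show that $z-\xi$ has a constant sign on $(A(y),\xi_1)$. If $A<0$, we simply take $\xi_1<0$.

Let $A>0$. As $f_y(\xi_1)$ is small, we have $(f^m)''\geq f^p/2$ and $f'>0$ on $(A(y),\xi_1)\cap(0,\infty)$. Multiplying by $J$ and integrating twice, we find $f_y(\xi_1)\geq c(\xi_1-\xi)^\gamma$ for every $\xi$ in this interval, with $c=c(m,p)$. So if $\xi_1$ is close enough to $A$, and then $y$ to $y_0$, we have $A(y)>A/2>z(\xi_1)$. Hence $z<\xi$ on $(A(y),\xi_1)$.
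\end{proof}

The next two propositions deal with the two ends of the interval $\nu<y<\infty$.

\begin{proposition}\label{prop.near}
If $y\neq\nu$ is close to $\nu$, then $n(y)\geq\lceil\delta\rceil$.
\end{proposition}

\begin{proof}
Take $Z$ as the independent variable. Let $\hat X$ and $\hat Y$ be the derivatives of $X$ and $Y$ with respect to $y$ at $y=\nu$. Then
$$
Z\hat X_Z=(Z-\delta-2\nu)\hat X-\delta\hat Y,\qquad Z\hat Y_Z=2\nu\hat X,\qquad \hat Y(\infty)=1 .
$$
Hence $w=Z^\delta\hat Y$ solves Kummer's equation
$$
Zw_{ZZ}+(b-Z)w_Z+\delta w=0,\qquad b=1+2\nu-\delta>1,
$$
with $w\sim Z^\delta$ at infinity. It is thus Tricomi's function with parameters $(-\delta,b)$. For $\delta>0$ and $b>1$, this function has exactly $\lceil\delta\rceil$ positive zeros \cite[\S13.9(ii)]{DLMF}. They are simple, so each of them produces a crossing for $y$ near $\nu$.
\end{proof}

\begin{proposition}\label{prop.far}
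If $y$ is large, then $n(y)\le1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix $g_1\in(1,1+\beta/\nu)$. Let $k=\delta+1/2$ and $H=(g-1)X$. As $s\to\infty$, we have $H\to\delta(y-\nu)/y\in(0,k)$. By \eqref{Xg},
$$
\dot H=gX+(g-1)\,[\Pi(X)+Y(H-\delta)],\qquad \Pi\geq-\alpha^2/4 .
$$
Suppose that $g\geq g_1$ and $Y>\max\{\nu,\alpha^2/2\}$. Then $\dot H>0$ at $H=k$ and $\dot H<0$ at $H=0$, so the inequalities $0<H<k$ are preserved backward. They imply
$$
\log\frac yY=2\int_s^\infty X\le2k\int_{\log g_1}^\infty\frac{d\sigma}{e^\sigma-1}<\infty .
$$
For large $y$, the orbit therefore reaches $g=g_1$ with $0<H<k$ and $Y\geq cy>\nu$ all along. At $g=g_1$, as $y\to\infty$, \eqref{rel} gives
$$
r\to\frac{g_1-1}{g_1}<\frac\beta{\beta+\nu},\qquad \dot r=\beta(1-r)-Xr\geq\frac{\beta-k}{g_1}+o(1)>0 .
$$

\textbf{Step 2.} Consider a point with $\dot r=0$ and $0<r<\beta/(\beta+\nu)$. There $X=\beta(1-r)/r>\nu$. Eliminating $Y$ by means of \eqref{rel}, we get
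$$
\dot X=X\Big[2(X-\nu)+\frac Z{\beta+X}\Big]>0,\qquad \ddot r=-r\dot X<0 .
$$
Going backward from $g=g_1$, the inequality $\dot r>0$ is thus preserved as long as $r>0$. Moreover, $\dot r=\beta>0$ at $r=0$. Hence $r<1$ whenever $g\le g_1$. By \eqref{rule}, all crossings have the same direction, so there is at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exist}]
Let $1\le j<\delta$, and set
$$
y_j=\inf\{y>\nu:\ n(y)\le j\}.
$$
Propositions \ref{prop.near} and \ref{prop.far} give $\nu<y_j<\infty$. We have $n(y)\geq j+1$ for $\nu<y<y_j$, so Lemma \ref{lem.count} gives $n(y_j)=j$. Since $n$ is not constant near $y_j$, the same lemma shows that $f_{y_j}$ is a good profile.

The orbit starts above the plane $\{Y=\nu\}$ at $s=\infty$. If $j$ is odd, it ends below the plane, and Lemma \ref{lem.int} gives $A_->0$. If $j$ is even, it ends above the plane, and $A_-<0$. Finally, $y_j>\nu$ means $C<C_*$, so Proposition \ref{prop.for} provides a forward profile with $A_+>0$.
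\end{proof}

\section{The range $\beta\le2$. Proof of Theorem \ref{th.non}}

Differentiating the first equation of \eqref{sys}, we find
\begin{equation}\label{Xdd}
\ddot X=(Z-Y+4X-\delta-\nu)\dot X+XZ-2X\Pi .
\end{equation}
Our barriers are surfaces $\{\Phi=0\}$, where $\Phi=\dot X+B(X)$ for a polynomial $B$. Insert $\dot X=\Phi-B$ in \eqref{Xdd}, and use $(\delta+X)Y=\Pi+XZ+B-\Phi$ in the term $BY$. The result is
\begin{equation}\label{Phi}
\dot\Phi=\mu\Phi+Z\Big(X-\frac{\delta B}{\delta+X}\Big)+\Theta,
\end{equation}
where
$$
\mu=Z-Y+4X-\delta-\nu+B'-\frac B{\delta+X},\qquad
\Theta=B\Big(\delta+\nu-4X-B'+\frac{\Pi+B}{\delta+X}\Big)-2X\Pi .
$$

\begin{proof}[Proof of Theorem \ref{th.non}, part (a)]
Suppose that there is a good backward profile with $A>0$. By Lemmas \ref{lem.mon}, \ref{lem.int} and \ref{lem.inf}, its orbit is defined for all $s\in\real$. It tends to $(\delta,0,0)$ as $s\to-\infty$, and to $(0,y,\infty)$ as $s\to\infty$.

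\textbf{Step 1.} We claim that $X<\delta$. Otherwise $X$ attains its maximum at some $s_1$, with $X(s_1)\geq\delta$. There \eqref{Xdd} gives $2\Pi\geq Z>0$, so $X(s_1)>\nu$. Choose $s_2<s_1$ with $X(s_2)=\nu$ and $\dot X(s_2)\geq0$. By \eqref{Xg}, $(g-1)X\geq\delta$ at $s_2$. Both $g$ and $X$ are larger at $s_1$, so \eqref{Xg} gives $\dot X(s_1)>0$, a contradiction.

\textbf{Step 2.} Write $\chi=X/\delta$ and take $B=\delta^2\chi(1-\chi)(1+k\chi)$. Expanding, we obtain
\begin{align*}
X-\frac{\delta B}{\delta+X}&=\frac X{1+\chi}\,\big[1+\chi-\delta(1-\chi)(1+k\chi)\big],\\
\Theta&=\frac{2\delta^2\chi^2(1-\chi)}{1+\chi}\,\big[(k-1)\alpha-\delta-\delta k^2\chi(1-\chi-\chi^2)\big].
\end{align*}
For $0<\chi<1$ we have $\chi(1-\chi-\chi^2)\le5/27$.

If $\delta\le1$ and $p\geq3/7$, that is, $\alpha\geq7/4$, we choose $k=2$. The first bracket is then at least $2\chi^2$, and the second is at least $7/4-47/27>0$. If $\delta\le3/4$, we choose $k=3$. The first bracket is then at least $(1-2\chi+9\chi^2)/4>0$, and the second is at least $2\alpha-8\delta/3\geq0$. In both cases,
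$$
\dot\Phi>\mu\Phi\qquad\hbox{whenever }0<X<\delta .
$$

\textbf{Step 3.} Let $(-\infty,s_*)$ be the maximal interval on which $X>0$. As $s\to-\infty$, we have $\Phi\to0$ and $\mu\to-\alpha-(k-1)\delta<0$. If $\Phi\le0$ at some point of this interval, then $\Phi<0$ before that point, and $\Phi\to-\infty$ as $s\to-\infty$. Hence $\Phi>0$, that is, $\dot X>-B(X)$. Since $B(0)=0$, it follows that $s_*=\infty$. But $\mu\to+\infty$ as $s\to\infty$, so $\Phi\to\infty$ and $\dot X\to\infty$. This contradicts $X\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.non}, part (b)]
It is enough to find $y>\nu$ with $n(y)\geq2$ when $(m,p)=(4,0)$. Indeed, this inequality persists for nearby $(m,p)$. The argument of Section \ref{sec.exist}, applied with $j=1$ on the interval $(y,\infty)$, then gives a reversing solution.

Here $\alpha=\delta=1$ and $\nu=2$. Suppose that $n(y)\le1$ for some $y>2$ very close to $2$. Follow $\Gamma_y$ backward, starting with $X>0$. On $\{X=0\}$ we have $\dot X=2-Y$, so $X$ can first vanish only where $Y<2$. After that, $X<0$ and $Y$ grows as long as $Y<2$. Since $Y$ must end at $0$ or $\infty$, a second crossing would occur. Hence $X>0$ on the whole orbit. By Lemmas \ref{lem.end} and \ref{lem.int}, the orbit is defined for all $s$, and $Y,Z\to0$ as $s\to-\infty$.

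With $B=X(1+X)$, identity \eqref{Phi} becomes
$$
\dot\Phi=(Z-Y+5X-2)\Phi-6X^3 .
$$
If $\Phi\le0$ somewhere, then $\Phi\to-\infty$ as $s\to\infty$, against $X\to0$. So $\Phi>0$. The quotient $\Psi=\Phi/X^3$ satisfies
$$
\dot\Psi=\Big(Z-Y+1+8X-\frac{3\Phi}X\Big)\Psi-6,\qquad Y=\frac{2-2X+2X^2+XZ-\Phi}{1+X}\geq2-4X-\Phi .
$$
Therefore $\dot\Psi\le-6$ whenever $Z\le1/2$ and $X\le1/24$.

Let $Z(s_0)=1/2$. Then $X(s_0)\to0$ as $y\to2$. There is a largest $s_1<s_0$ with $X(s_1)=1/24$. For otherwise $\dot X\geq1$ near $s=-\infty$, and $X$ would not remain positive. On $[s_1,s_0]$ we have $\dot X>-B(X)\geq-2X$, so $s_0-s_1\to\infty$ as $y\to2$. Thus $\Psi(s_1)\geq6(s_0-s_1)$ is arbitrarily large. However, $\dot X(s_1)\le0$ gives $\Psi(s_1)\le B/X^3=600$, a contradiction.
\end{proof}

\section{Anti-reversing solutions when $\beta=3/2$}

For $\delta=1/2$, the system \eqref{sys} has a second invariant line,
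$$
X=-\tfrac12,\qquad Z=Z_0:=2(\alpha+1).
$$
Every other orbit meets the plane $\{Z=Z_0\}$ only transversally. The line intersects the invariant plane $\{Y=0\}$ at a critical point $P$. Within that plane, the eigenvalues at $P$ solve $\lambda^2-\alpha\lambda+Z_0=0$. Since $\alpha=2/(m-1)$, the point $P$ is a focus exactly when $m^2>3/2$. The plane $\{Y=0\}$ describes the equation without absorption, and $P$ is its waiting-time solution; compare \cite{LOT}.

\begin{lemma}\label{lem.spiral}
If $\delta=1/2$ and $m^2>3/2$, then $\Gamma_0$ crosses $\{Z=Z_0\}$ infinitely many times.
\end{lemma}

\begin{proof}
The orbit lies in $\{Y=0\}$. It has $X<0$ for large $s$, and hence everywhere, because $\dot X>0$ on $\{X=0\}$. Suppose that there are finitely many crossings. Then $Z-Z_0$ has a fixed sign near the backward end of the orbit. So does $X+1/2$, because $\dot X=(Z_0-Z)/2$ when $X=-1/2$. Thus $Z$ is monotone near that end.

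We check that the orbit is bounded there. The function
$$
L=\frac{Z-X+\nu+1}{\sqrt Z}\qquad\hbox{satisfies}\qquad \dot L=\frac{Z-Z_0}{2\sqrt Z}.
$$
If $Z>Z_0$, then $L$ decreases backward, which bounds first $Z$ and then $|X|$. If $Z<Z_0$ and $X>-1/2$, there is nothing to prove. If $Z<Z_0$ and $X<-1/2$, then $\log Z$ converges, so $|1+2X|$ is integrable. Since $|\dot X|\le c|X|\,|1+2X|$ for $X\le-1$, the component $X$ is bounded.

The backward limit set is therefore compact, invariant, and contained in a half-line $\{Z=Z_1,\ X\le0\}$. We cannot have $Z_1=0$, as $\dot X>0$ on that half-line. So the limit set is $\{P\}$. But an orbit tending to a focus crosses $\{Z=Z_0\}$ infinitely many times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.anti}]
Let $\tilde n(y)$ be the number of crossings of $\Gamma_y$ with $\{Z=Z_0\}$. By Lemmas \ref{lem.inf} and \ref{lem.spiral}, $\tilde n(y)\to\infty$ as $y\to0$. In cases (a) and (b) of Lemma \ref{lem.end}, $\tilde n$ is finite and locally constant. Hence case (c) occurs along a sequence $y_j\to0$. These good profiles have $A_-<0$ by Theorem \ref{th.non}(a). Their constants tend to infinity, so $A_+<0$ by Proposition \ref{prop.for}.
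\end{proof}

\section{Turning points of general solutions. Proof of Theorem \ref{th.pde}}\label{sec.pde}

We need two comparison lemmas.

\begin{lemma}\label{lem.bar}
There are constants $k_0,K>0$, depending only on $m$ and $p$, with the following properties for every $\rho>0$.

(i) If $u\le k_0\rho^\gamma$ on $[\bar x-\rho,\bar x+\rho]\times[\bar t-\rho^{1/\beta},\bar t\,]$, then $u(\bar x,\bar t)=0$.

(ii) If $u(\cdot,\bar t)\geq K\rho^\gamma$ on $[\bar x+\rho,\bar x+3\rho]$, then $u(\bar x-\rho,t)>0$ for some $t\in(\bar t,\bar t+\rho^{1/\beta}]$.
\end{lemma}

\begin{proof}
(i) Let $W_1=2^{-1/(m-p)}C_*|x-\bar x|^\gamma$ and $W_2=((\bar t-t)/(2\alpha))^\alpha$. Then $(W_1^m)''=W_1^p/2$ and $W_2'=-W_2^p/2$. The function $W=(W_1^m+W_2^m)^{1/m}$ satisfies $W_t\geq-W^p/2$ and $(W^m)_{xx}\le W^p/2$, so it is a supersolution. It vanishes at $(\bar x,\bar t)$ and is at least $k_0\rho^\gamma$ on the parabolic boundary of the rectangle.

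(ii) By scaling, take $\rho=1$ and $\bar x=\bar t=0$. Fix a continuous function $\varphi\not\equiv0$ supported in $[1,3]$, with $0\le\varphi\le1$. Then $K^{-1}u(x,K^{1-m}t)$ lies above the solution to $v_t=(v^m)_{xx}-K^{p-m}v^p$ with data $\varphi$. As $K\to\infty$, the latter converges to a non-zero solution of the porous medium equation. This limit is positive at $x=-1$ at some time $T$. It remains to take $K$ large, with $K^{1-m}T\le1$.
\end{proof}

Consider a region $\{\sigma_1(t)\le x\le\sigma_2(t),\ t'\le t\le t''\}$ with smooth sides. Let $F$ be continuous on it, and a positive solution to \eqref{eq} between the sides. We call $F$ \emph{admissible} for $u$ if, on each of the two sides, either $F=0$ at all times or $F>u$ at all times. Let $\mathcal N(t)$ be the supremum of the integers $k$ with the following property: at time $t$ there are $k$ points of the slice where $u<F$, any two consecutive ones being separated by a point where $u>F$.

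A \emph{tangency} is a point between the sides at which $u=F$, $u_x=F_x$ and $u_t\neq F_t$. At such a point, $(u-F)_t=mu^{m-1}(u-F)_{xx}$.

\begin{lemma}\label{lem.sturm}
If $F$ is admissible, then $\mathcal N$ is non-increasing. If there is a tangency at time $t^*$, then $\mathcal N(t)\geq\mathcal N(t^*)+1$ for all $t<t^*$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be a connected component of $\{u\neq F\}$ in the closed region. Put $\psi=|u-F|\mathbf 1_{\mathcal O}$ and $\Psi=|u^m-F^m|\mathbf 1_{\mathcal O}$. Between the sides, both solutions are positive and smooth near $\partial\mathcal O$. Kato's inequality therefore gives $\psi_t\le\Psi_{xx}$ in the sense of distributions. If $\mathcal O$ met neither the bottom nor a side, the continuous functions $\psi$ and $\Psi$ would vanish there. Testing with concave cut-off functions would show that $\int\psi\,dx$ does not increase, so $\psi\equiv0$, which is absurd.

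A component of $\{u<F\}$ cannot meet a side on which $F=0$. If it meets a side on which $F>u$, it contains that side. So every point with $u<F$ is joined to the bottom by a path in $\{u<F\}$. A point of the top with $u>F$ that lies between two such points is joined to the bottom as well, because paths of opposite signs cannot cross. For the same reason, the order of the endpoints is preserved. Hence $\mathcal N(t')\geq\mathcal N(t'')$, and the same holds on every subinterval of time.

At a tangency, $(u-F)_t$ and $(u-F)_{xx}$ have the same strict sign. Slightly earlier, there is thus an additional small interval of one sign inside an interval of the opposite sign. This raises the count by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.pde}, part (a)]
Translate the turning point to $(0,0)$, and put $u_\lambda(x,t)=\lambda^{-\alpha}u(\lambda^\beta x,\lambda t)$.

\medskip

\noindent\textbf{Step 1. Compactness.} Compare $u$ with its reflection about any point $x_*\le\ell(t_1)$. This shows that $u(\cdot,t)$ is non-decreasing on $(-\infty,\ell(t_1)]$ for $t\geq t_1$. Since $u=0$ for $x\le0$ and $t\in[t_1,t_2]$, Lemma \ref{lem.bar}(ii) gives
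\begin{equation}\label{up}
u(x,t)\le Kx_+^\gamma\qquad\hbox{near }(0,0).
\end{equation}
By (S2), every sequence tending to $0$ has a subsequence $\lambda_j$ along which $u_{\lambda_j}\to\bar u$ locally uniformly. The limit solves \eqref{eq} in $\real^2$, is non-decreasing in $x$, and satisfies $\bar u\le Kx_+^\gamma$. Applying Lemma \ref{lem.bar}(i) at points of $\{u>0\}$ that tend to $(0,0)$, we see that $\bar u\not\equiv0$ in $\{t<0\}$.

\medskip

\noindent\textbf{Step 2. The limit is self-similar for $t<0$.} By continuity, it suffices to show that $t\bar u_t+\beta x\bar u_x=\alpha\bar u$ wherever $\bar u>0$ and $t<0$. Suppose that this fails at some point. After multiplying all $\lambda_j$ by a constant, we may take this point to be $(\xi_1,-1)$, with $\xi_1>0$.

For a solution $f$ to \eqref{ODE}, write $F=(-t)^\alpha f(x(-t)^{-\beta})$. If $f$ has the same Cauchy data at $\xi_1$ as $\bar u(\cdot,-1)$, then $(\xi_1,-1)$ is a tangency of $\bar u$ and $F$. The map $(x,t)\mapsto(\bar u-F,(\bar u-F)_x)$ has non-zero Jacobian there. By (S3) and the implicit function theorem, there is an open set $\mathcal D$ of Cauchy data with the following property. For each $f$ with data in $\mathcal D$ and all large $j$, the functions $u_{\lambda_j}$ and $F$ have a tangency near $(\xi_1,-1)$. Since $F$ is invariant under the scaling, $u$ and $F$ have tangencies at a sequence of times increasing to $0$.

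For such an $f$, let $(a,b)\ni\xi_1$ be the maximal interval on which $0<f<2K\xi^\gamma$. Put $a_j=\ell(-\lambda_j)/\lambda_j^\beta$. We discard three null subsets of $\mathcal D$.

$\bullet$ The data with $a=0$. In that case $f(0)=J(0)=0$, so $f=U$ by Lemma \ref{lem.int}(iii).

$\bullet$ The data with $f(a)=0$ and $a=a_j>0$ for some $j$. For fixed $j$, those with $J(a)>0$ lie on a $C^1$ curve, by \eqref{hod}. At most one has $J(a)=0$, by Lemma \ref{lem.int}(i).

$\bullet$ The data with $b=\infty$. In the variables $(f^m,J)$, the vector field of \eqref{ODE} has divergence $\beta\xi/D$, which is at least $c\,\xi^{1/\beta-1}$ along these solutions. By Liouville's formula, the area of this set is multiplied by at least $c\exp(c'\xi^{1/\beta})$ on reaching $\xi$. But its image lies in a rectangle whose size is polynomial in $\xi$, by \eqref{flux}. So its area is zero.

Fix $f$ outside these sets. By \eqref{up}, $F$ is admissible on $\{a(-t)^\beta\le x\le b(-t)^\beta\}$ for $t<0$ close to $0$. Take $t=-\lambda_j$ with $j$ large. We have $u\neq F$ at the right end of the slice, since $u>0$ there by monotonicity. Zeros of $u-F$ inside the slice lie in the interval where $u>0$, and they are isolated by analyticity. They cannot accumulate at the left end, because there either $F>u$, or $F=0$ and $a\neq a_j$. Thus $\mathcal N(-\lambda_j)$ is finite. By Lemma \ref{lem.sturm}, this is incompatible with infinitely many later tangencies.

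\medskip

\noindent\textbf{Step 3. Identification of the limit.} For $t<0$, the solution $\bar u$ has a non-decreasing profile $f\not\equiv0$, with $f(A)=J(A)=0$ at its interface $A\geq0$. By continuity at $t=0$, we have $f/\xi^\gamma\to C:=\bar u(1,0)$ as $\xi\to\infty$. We claim that $C>0$.

Suppose that $C=0$, so that $gD=o(\xi^2)$. Let $h=J'/f^p=1-g+\beta\xi\theta$, and fix $\eta>0$. By \eqref{theta}, at points with $h\le-\eta$ and $\xi$ large,
$$
h'\le\delta\theta+\frac{\beta\xi h}D\le\frac g\xi-\frac{\eta\xi}D<0 .
$$
The inequality $h\le-\eta$ would then persist and make $J$ negative. So $h>-\eta$ for large $\xi$, which means that $\xi^{-1/\beta}(g-1-\eta)$ is increasing. This function tends to $0$, so it is negative. As $\eta$ is arbitrary, $g\le1$. Lemma \ref{lem.mon} now gives $J^2/2\geq E\geq c$ for large $\xi$. Then $f$ is unbounded, a contradiction.

Thus $f$ is a good profile. By (S1), for $t>0$ the limit $\bar u$ is the solution of Proposition \ref{prop.for}. It vanishes for $x\le0$, so $A_+\geq0$ and $C\le C_*$. If $C=C_*$, then $\bar u=U$. If $C<C_*$, then $\bar u$ is a reversing solution, by Lemma \ref{lem.int}(iii) and Proposition \ref{prop.for}. In either case $C$ determines $\bar u$, by Lemma \ref{lem.inf}.

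For $x>A_\pm$ we have $u_{\lambda_j}(x,\pm1)>0$ when $j$ is large. For $x<A_\pm$, the limit vanishes near $(x,\pm1)$, so $u_{\lambda_j}(x,\pm1)=0$ for large $j$ by Lemma \ref{lem.bar}(i). By monotonicity,
\begin{equation}\label{seq}
\ell(\pm\lambda_j)/\lambda_j^\beta\to A_\pm .
\end{equation}

\medskip

\noindent\textbf{Step 4. Uniqueness of the limit.} It remains to prove that $u(x,0)/x^\gamma$ converges as $x\to0^+$. Otherwise its limit points fill an interval $[C',C'']\subset(0,C_*]$. By Step 3, each point of $[C',C'')$ is the constant of a reversing solution.

Let $F$ be the one with a constant $C\in(C',C'')$, and let $A>0$ be its backward interface. Choose a small $\rho$ with $u(\rho,0)<C\rho^\gamma$. Then $F$ is admissible on $\{A(-t)^\beta\le x\le\rho\}$ for $t<0$ close to $0$. Take a sequence $\lambda_j$ that produces the constant $C'$. By Lemma \ref{lem.int}(i), the backward interface of that limit differs from $A$. By \eqref{seq}, $\ell(-\lambda_j)\neq A\lambda_j^\beta$ for large $j$, so $\mathcal N(-\lambda_j)$ is finite as in Step 2. On the other hand, $u(x,0)-Cx^\gamma$ changes sign infinitely many times in $(0,\rho)$. Hence $\mathcal N(t)\to\infty$ as $t\to0^-$, against Lemma \ref{lem.sturm}.

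The whole family $u_\lambda$ therefore converges, and \eqref{seq} gives \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.pde}, part (b)]
Comparison with translates and reflections of $U$, and with spatially constant solutions, shows that $\{u>0\}$ is bounded in space and time. By concavity, $u_0\geq c(x-\ell(0))^{1/(m-1)}$ just to the right of $\ell(0)$. Since $1/(m-1)<\gamma$, Lemma \ref{lem.bar}(ii) gives $x_0<\ell(0)$. Take a point $(x_0,t_0)$ in the closure of $\{u>0\}$. Finite speed of propagation gives $t_0>0$, so this is a turning point. Translate it to $(0,0)$, so that the initial time becomes $-t_0$. Suppose that $u_\lambda\to U$.

Let $f=f_y$, with $y>\nu$ close to $\nu$. Let $(a,\infty)$ be the largest subinterval of $(0,\infty)$ to which $f$ extends as a positive solution. Since $E$ decreases to the left, $f$ is bounded near $a$. So either $f(a)=0$, or $a=0$ and $f(0)>0$. Choose $R$ to the right of the set $\{u>0\}$. The self-similar function $F$ with profile $f$ is then admissible on $\{a(-t)^\beta\le x\le R,\ -t_0\le t<0\}$.

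We first show that $\mathcal N(-t_0)\le2$. On the support of $u_0$, the function $z_0=(u_0/C_*)^{1/\gamma}$ is a multiple of the power $\beta/(2\beta-1)<1$ of a concave function. Thus $z_0$ is concave, and $z_0''\le-c(z_0')^2$ in the sense of distributions. As $y\to\nu$, the function $z_F=(F(\cdot,-t_0)/C_*)^{1/\gamma}$ tends to $x$ in $C^2$ on this support. Hence $(z_0-z_F)'$ is positive where $z_0'>2$, negative where $z_0'<1/2$, and decreasing in between. The set $\{u_0>F\}$ is therefore an interval or empty, which gives $\mathcal N(-t_0)\le2$.

Since $\delta>1$, Proposition \ref{prop.near} provides at least two crossings of $\{Y=\nu\}$. Let $\xi_2<\xi_3$ be the two rightmost ones. Then $\dot Y<0$ at $\xi_2$ and $\dot Y>0$ at $\xi_3$. By \eqref{rule}, $f(\xi_2)<U(\xi_2)$ and $f(\xi_3)>U(\xi_3)$. As $C<C_*$, we also have $f(\xi_4)<U(\xi_4)$ for some $\xi_4>\xi_3$.

Moreover, $f(\xi_1)>U(\xi_1)$ for some $\xi_1\in(a,\xi_2)$. This is clear if $f(a)>0$. If $f(a)=0$, then $f$ is increasing by Lemma \ref{lem.mon}, and $A(y)=a\geq0$. Lemmas \ref{lem.end} and \ref{lem.int} then give $Y\to0$ as $\xi\to a$. So there is a further crossing $\xi_1<\xi_2$ with $\dot Y>0$, and \eqref{rule} applies to it.

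Because $u_\lambda\to U$, for $t$ close to $0$ the difference $u-F$ has the signs $-,+,-,+$ at the points $\xi_i(-t)^\beta$, $i=1,\dots,4$. It is also negative near $x=R$. Thus $\mathcal N(t)\geq3>\mathcal N(-t_0)$, which contradicts Lemma \ref{lem.sturm}. By part (a), the limit is a reversing solution.
\end{proof}

\section*{Final comments and extensions}

The following questions are not settled here.

\medskip

\noindent\textbf{1. The remaining window.} For $p<3/7$ and $7/4<\beta\le2$, our only result on the existence of reversing solutions is Theorem \ref{th.non}(b). The constants $3/7$ and $7/4$ come from the cubic barriers and are unlikely to be optimal.

\medskip

\noindent\textbf{2. Uniqueness.} We have not proved that the profile with $j=1$ in Theorem \ref{th.exist} is unique. Accordingly, we do not claim that the constants $A_\pm$ in Theorem \ref{th.pde}(b) are independent of the initial condition.

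\medskip

\noindent\textbf{3. Anti-reversing solutions for other exponents.} Theorem \ref{th.anti} relies on an invariant line that exists only for $\beta=3/2$. We expect such solutions to exist also for $3/2<\beta<2$, but we have no proof.

\medskip

\noindent\textbf{4. The rate when the limit is stationary.} In this case \eqref{law} gives only $\ell(t)-x_0=o(|t-t_0|^\beta)$. A formal linearization around $U$ suggests rates $|t-t_0|^k$ with integers $k>\beta$, and hence a parabolic reversal when $\beta<2$.

\begin{thebibliography}{99}

\bibitem{CMM} X.-Y. Chen, H. Matano and M. Mimura, \emph{Finite-point extinction and continuity of interfaces in a nonlinear diffusion equation with strong absorption}, J. Reine Angew. Math. 459 (1995), 1--36.

\bibitem{DiB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. 32 (1983), 83--118.

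\bibitem{DM} Y. Du and H. Matano, \emph{Convergence and sharp thresholds for propagation in nonlinear diffusion problems}, J. Eur. Math. Soc. 12 (2010), 279--312.

\bibitem{FGKP} J. M. Foster, P. Gysbers, J. R. King and D. E. Pelinovsky, \emph{Bifurcations of self-similar solutions for reversing interfaces in the slow diffusion equation with strong absorption}, Nonlinearity 31 (2018); arXiv:1708.06286.

\bibitem{FP} J. M. Foster and D. E. Pelinovsky, \emph{Self-similar solutions for reversing interfaces in the slow diffusion equation with strong absorption}, SIAM J. Appl. Dyn. Syst. 15 (2016); see also arXiv:1506.05058.

\bibitem{FPFR} J. M. Foster, C. P. Please, A. D. Fitt and G. Richardson, \emph{The reversing of interfaces in slow diffusion processes with strong absorption}, SIAM J. Appl. Math. 72 (2012), 144--162.

\bibitem{Fr} A. Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. 7 (1958), 43--59.

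\bibitem{Ga} V. A. Galaktionov, \emph{Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications}, Chapman \& Hall/CRC, 2004.

\bibitem{GSV} V. A. Galaktionov, S. I. Shmarev and J. L. V\'azquez, \emph{Regularity of interfaces in diffusion processes under the influence of strong absorption}, Arch. Ration. Mech. Anal. 149 (1999), 183--212.

\bibitem{IS} R. G. Iagar and A. S\'anchez, \emph{Self-similar blow-up profiles for a reaction-diffusion equation with strong weighted reaction}, arXiv:2004.05650.

\bibitem{Ka} A. S. Kalashnikov, \emph{Some problems of the qualitative theory of non-linear degenerate second-order parabolic equations}, Russian Math. Surveys 42 (1987), 169--222.

\bibitem{LOT} A. A. Lacey, J. R. Ockendon and A. B. Tayler, \emph{``Waiting-time'' solutions of a nonlinear diffusion equation}, SIAM J. Appl. Math. 42 (1982), 1252--1264.

\bibitem{Le} L. A. Lepin, \emph{Self-similar solutions of a semilinear heat equation}, Mat. Model. 2 (1990), 63--74.

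\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Van} A. Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations}, Dynamics Reported 2 (1989), 89--169.

\bibitem{Va} J. L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
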